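\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cehz}{c_{\mathrm{EHZ}}}
\newcommand{\clin}{c_{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Width and closed billiard trajectories in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the shortest closed billiard trajectories in a body of constant width $w$ are its doubled diameters, and that such a body contains a translate of every closed curve of length $2w$. Bezdek and Connelly proved the covering statement in the plane in 1989. For an arbitrary convex body of minimum width $w$, we obtain the lower bound $\sqrt{3}\,w$, which is sharp in every dimension. We also show that the largest ratio between the linearized cylindrical capacity and the Ekeland--Hofer--Zehnder capacity of a convex body in $\R^{2n}$ has order $\log n$.
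\end{abstract}

\maketitle


\section{Introduction}
\label{intro}


Our main result identifies the shortest closed billiard trajectories in a body of constant width of any dimension.

\begin{theorem}\label{constant width theorem}
Let $K$ be a convex body of constant width $w$ in $\R^n$, $n \geq 2$. Every closed billiard trajectory $\gamma$ in $K$ satisfies
\[
L(\gamma) \geq 2w,
\]
with equality if and only if $\gamma$ is a diameter of $K$ traversed once in each direction. Moreover, every closed curve of length at most $2w$ can be translated into $K$.
\end{theorem}
\noindent No smoothness is assumed, and trajectories may reflect at singular boundary points, as in Definition \ref{billiard definition}.
\smallskip

For $n = 2$, the covering statement is a theorem of Bezdek and Connelly \cite{BezdekConnelly}. The billiard statement belongs to a question of Zelditch, recorded in \cite{BezdekBezdek}: in which convex bodies do the shortest closed trajectories have period two? Ghomi \cite{Ghomi} showed that they do when the minimum width is twice the inradius. D. Bezdek and K. Bezdek \cite{BezdekBezdek} showed that they do in the planar bodies called fat disk-polygons. Balitskiy \cite[Section 4]{Balitskiy} takes up the problem for bodies of constant width and gives a planar proof based on an argument of Zaslavsky. In the plane, a shortest trajectory has at most three vertices, so only triangles need to be excluded. In $\R^n$ it can have $n+1$ vertices, and, as far as we know, the problem in arbitrary dimension has remained open. Our proof uses no bound on the number of vertices. It also recovers Ghomi's result and extends the theorem on fat disk-polygons to all dimensions; see Proposition \ref{inscribed body} and Corollary \ref{fat bodies}.
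\smallskip

Every convex body of minimum width $w$ has a trajectory of period two and length $2w$, but other trajectories may be shorter. The next theorem says exactly how much shorter.

\begin{theorem}\label{minimum width theorem}
Let $K$ be a convex body of minimum width $w$ in $\R^n$, $n \geq 2$. Every closed billiard trajectory $\gamma$ in $K$ satisfies
\[
L(\gamma) \geq \sqrt{3}\, w,
\]
and every closed curve of length at most $\sqrt{3}\, w$ can be translated into $K$. In both statements, $\sqrt{3}$ is the best possible constant for every $n$.
\end{theorem}
\noindent Inequalities of this kind are studied, mainly in the plane, in \cite{Balitskiy}. Jung's theorem yields the constant $\sqrt{2 + 2/n}$, as explained in Remark \ref{jung remark}. That constant is sharp for $n = 2$ but tends to $\sqrt{2}$, and we know of no earlier sharp bound for $n \geq 3$.
\smallskip

The method shares the use of chords and averaging with work of Dibble and Hoisington \cite{DibbleHoisington}. They associate to a fixed-point-free map $\alpha$ the family of chords from $x$ to $\alpha(x)$, use these chords to bound widths from below, and obtain a sharp inequality by averaging. Their maps act on a convex hypersurface, where a degree argument shows that the chords point in all directions. Ours act on the trajectory. We take the involution that sends each point halfway around it, which is the extremal map for curves in \cite[Remark 2.3]{DibbleHoisington}, and study the chords it determines on the tangent indicatrix. Pairs of these chords give Theorem \ref{constant width theorem}. The chords of the iterated square roots of the involution give Theorem \ref{minimum width theorem}. In both proofs, a mean square takes the place of Crofton's formula. The degree argument itself is used only in Corollary \ref{displacement corollary}.
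\smallskip

Repeated halving also applies to closed characteristics, of which billiard trajectories are a special case \cite{ArtsteinOstrover2014}. For a convex body $K$ in $\R^{2n}$, let $\cehz(K)$ be its Ekeland--Hofer--Zehnder capacity, $c_Z(K)$ its cylindrical capacity, and $\clin(K)$ the linearized cylindrical capacity defined in Section \ref{symplectic section}. One always has $\cehz \leq c_Z \leq \clin$. Gluskin and Ostrover \cite{GluskinOstrover} proved that $\clin(K) \leq 4 \cehz(K)$ when $K$ is centrally symmetric. We show that no such bound holds without symmetry, and that the loss is exactly logarithmic.

\begin{theorem}\label{symplectic theorem}
Every convex body $K$ in $\R^{2n}$ satisfies
\[
\clin(K) \leq (8 \log_2 n + 12)\, \cehz(K) \quad \text{and} \quad \cehz(K - K) \leq (32 \log_2 n + 48)\, \cehz(K).
\]
For each $n \geq 2$, there is a regular simplex $\Delta$ in $\R^{2n}$ with
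\[
\clin(\Delta) \geq \frac{4}{3} \ln \Big( \frac{2n+1}{\pi} \Big) \cehz(\Delta) \quad \text{and} \quad \cehz(\Delta - \Delta) \geq 8 \ln \Big( \frac{2n+1}{\pi} \Big) \cehz(\Delta).
\]
\end{theorem}
\noindent In particular, $c_Z / \cehz = O(\log n)$ for all convex bodies. The simplex gives no lower bound for this smaller ratio, so we leave the following question unanswered.

\begin{question}
Is there a constant $C$, independent of $n$, such that $c_Z(K) \leq C \cehz(K)$ for every convex body $K$ in $\R^{2n}$?
\end{question}

\noindent \textbf{Organization of the paper.} Section \ref{loops section} reduces the statements about trajectories and covers to an inequality for step functions on the circle. Theorem \ref{constant width theorem} and its consequences are proved in Section \ref{constant width section}, Theorem \ref{minimum width theorem} in Section \ref{minimum width section}, and Theorem \ref{symplectic theorem} in Section \ref{symplectic section}. The simplex in Lemma \ref{simplex lemma} supplies the examples for the last two theorems.
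\smallskip

\noindent \textbf{Notation.} A convex body is a compact, convex set with nonempty interior, and $B$ is the closed unit ball. The support function of $K$ is $h_K(v) = \max_{x \in K} \langle x, v \rangle$. It is positively homogeneous and subadditive. The width of $K$ in the direction of a unit vector $u$ is $h_K(u) + h_K(-u)$. Its minimum, mean, and maximum over the unit sphere are denoted by $w(K)$, $\Xi(K)$, and $D(K)$; the last of these is the diameter of $K$. The length of a curve $\gamma$ is $L(\gamma)$. The circle $\T = \R/\mathbb{Z}$ carries its Lebesgue probability measure, and vertices of closed polygons are indexed cyclically.


\section{Trajectories, translation covers, and step loops}
\label{loops section}


This section moves the problem from a trajectory to its unit tangent vector. That vector jumps at each reflection, and the length of the trajectory is the total size of the jumps, as measured by the support function. This duality is standard in the subject, cf. \cite{AkopyanEtAl,ArtsteinOstrover2014}, and the connection with translation covers comes from \cite{BezdekBezdek,BezdekConnelly}. We prove the versions that we need.

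\begin{definition}\label{billiard definition}
A \textbf{closed billiard trajectory} of period $m \geq 2$ in a convex body $K$ is a closed polygon with vertices $q_1, \dots, q_m \in \partial K$, $q_{i+1} \neq q_i$, whose directions $p_i = \frac{q_{i+1} - q_i}{|q_{i+1} - q_i|}$ have the following property: each $v_i = p_{i-1} - p_i$ is a nonzero outer normal to $K$ at $q_i$, meaning that $\langle q_i, v_i \rangle = h_K(v_i)$. The infimum of the lengths of these trajectories is denoted by $\xi(K)$.
\end{definition}

\noindent For smooth $K$, this is the usual law of reflection. We always have
\begin{equation}\label{upper bound}
\xi(K) \leq 2 w(K).
\end{equation}
Indeed, comparing support functions shows that $K - K$ contains $w(K) B$, so $K$ contains a segment of length $w(K)$ in every direction. In a direction of minimum width, this segment meets both supporting hyperplanes orthogonally, and it is therefore a trajectory of period two.

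\begin{definition}
A \textbf{step loop} is a right-continuous function $p : \T \to \R^n$ that is constant on each of finitely many arcs partitioning $\T$. If $p_1, \dots, p_m$ are its values in cyclic order and $\bar{p}$ is its mean, we set
\[
\cL_K(p) = \sum_{i=1}^m h_K(p_{i-1} - p_i) \quad \text{and} \quad \Var(p) = \int_\T |p(s) - \bar{p}|^2 \, ds.
\]
\end{definition}

\begin{lemma}\label{tangent lemma}
Let $\gamma$ be a closed billiard trajectory in $K$, parametrized by $\T$ with constant speed, and let $p$ be its unit tangent vector. Then $\Var(p) = 1$ and $\cL_K(p) = L(\gamma)$.
\end{lemma}

\begin{proof}
Since $\gamma$ is closed, $\bar{p} = 0$, so $\Var(p) = 1$. Summation by parts gives
\[
L(\gamma) = \sum_i \langle q_{i+1} - q_i, p_i \rangle = \sum_i \langle q_i, v_i \rangle = \sum_i h_K(v_i). \qedhere
\]
\end{proof}

\begin{lemma}\label{reduction lemma}
Suppose that $c > 0$ and that $\cL_K(p) \geq c \sqrt{\Var(p)}$ for every step loop $p$. Then $\xi(K) \geq c$, and every closed curve of length at most $c$ can be translated into $K$.
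\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{tangent lemma}. For the second, let $\gamma$ be a closed curve with no translate in $K$. The compact sets $K - x$, $x \in \gamma$, have empty intersection. Hence there are points $x_1, \dots, x_m$, listed in their order along $\gamma$, with $\bigcap_i (K - x_i) = \emptyset$. The compact, convex set $\prod_i (K - x_i)$ is then disjoint from the diagonal of $(\R^n)^m$, so some linear functional is negative on the product and zero on the diagonal. In other words, there are vectors $v_1, \dots, v_m$, not all zero, with
\[
\sum_i v_i = 0 \quad \text{and} \quad \sum_i h_K(v_i) < \sum_i \langle x_i, v_i \rangle.
\]
Choose points $p_i$ with $p_{i-1} - p_i = v_i$, translated so that the smallest ball containing them is $RB$, where $R > 0$. The center of this ball is a convex combination $\sum_i t_i p_i$ in which only points with $|p_i| = R$ have positive weight. Step loops that take the values $p_i$ on arcs whose lengths tend to $t_i$ have variance tending to $R^2$. The hypothesis therefore gives
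\[
cR \leq \sum_i h_K(v_i) < \sum_i \langle x_i, v_i \rangle = \sum_i \langle x_{i+1} - x_i, p_i \rangle \leq R\, L(\gamma),
\]
so $L(\gamma) > c$.
\end{proof}

\noindent We will bound $\cL_K(p)$ from below by passing to chords of $p$.

\begin{lemma}\label{chord lemma}
Let $p$ be a step loop, and let $s_1, \dots, s_k$, $k \geq 2$, be distinct points of $\T$ in cyclic order. Then
\begin{equation}\label{inscribed polygon}
\cL_K(p) \geq \sum_{i=1}^k h_K \big( p(s_{i-1}) - p(s_i) \big).
\end{equation}
If $k$ is even, then also
\begin{equation}\label{alternating sum}
\cL_K(p) \geq w(K) \, \Big| \sum_{i=1}^k (-1)^i p(s_i) \Big|.
\end{equation}
\end{lemma}

\begin{proof}
The vector $p(s_{i-1}) - p(s_i)$ is the sum of the vectors $p_{j-1} - p_j$ over the jumps of $p$ in the arc $(s_{i-1}, s_i]$. Subadditivity gives \eqref{inscribed polygon}. For even $k$, put $v = \sum_i (-1)^i p(s_i)$. The arguments of $h_K$ in \eqref{inscribed polygon} with odd index sum to $v$, and those with even index sum to $-v$. Hence $\cL_K(p) \geq h_K(v) + h_K(-v) \geq w(K) |v|$.
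\end{proof}


\section{When the minimum width is close to the diameter}
\label{constant width section}


Here we prove Theorem \ref{constant width theorem}. Let $\alpha(s) = s + \frac{1}{2}$ be the antipodal map of $\T$. The argument rests on the fact that any two antipodal pairs separate each other. Two chords of the form $[p(s), p(\alpha(s))]$ are therefore the diagonals of a quadrilateral inscribed in $p$ in the correct cyclic order, and they can be chosen independently. This makes the mean square of each side computable. The first lemma converts squared side lengths into a bound for the support function. Its main step is the variance computation from the usual proof of Jung's theorem.

\begin{lemma}\label{polygon lemma}
Let $K$ be a convex body with $w = w(K)$ and $D = D(K) \leq \sqrt{2}\, w$. Let $v_1, \dots, v_k$ be vectors with sum zero, and put $\Lambda = \sum_i |v_i|$ and $S = \sum_i |v_i|^2$. Then
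\begin{equation}\label{polygon inequality}
\sum_i h_K(v_i) \geq w \Lambda - D \sqrt{\frac{\Lambda^2 - S}{2}} \geq \sqrt{\Big( w^2 - \frac{D^2}{2} \Big) S}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Lambda > 0$. Write $\lambda_i = |v_i|$, choose $y_i \in K$ with $\langle y_i, -v_i \rangle = h_K(-v_i)$, and let $y = \frac{1}{\Lambda} \sum_i \lambda_i y_i$. Because the $v_i$ sum to zero,
\[
\sum_i h_K(-v_i) = \sum_i \langle y_i - y, -v_i \rangle \leq \sum_i \lambda_i |y_i - y| \leq \Big( \Lambda \sum_i \lambda_i |y_i - y|^2 \Big)^{1/2}.
\]
Furthermore,
\[
\Lambda \sum_i \lambda_i |y_i - y|^2 = \sum_{i < j} \lambda_i \lambda_j |y_i - y_j|^2 \leq D^2 \, \frac{\Lambda^2 - S}{2}.
\]
Since $h_K(v_i) \geq w \lambda_i - h_K(-v_i)$, the first inequality follows. The second is the Cauchy--Schwarz inequality
\[
\frac{D}{\sqrt{2}} \sqrt{\Lambda^2 - S} + \sqrt{w^2 - \frac{D^2}{2}} \, \sqrt{S} \leq w \Lambda. \qedhere
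\]
\end{proof}

\begin{proposition}\label{width diameter proposition}
Let $K$ be a convex body with $w = w(K)$ and $D = D(K) \leq \sqrt{2}\, w$. Every step loop $p$ satisfies
\[
\cL_K(p) \geq 2 \sqrt{2w^2 - D^2} \, \sqrt{\Var(p)}.
\]
If $D = w$, $|p| \equiv 1$, $\bar{p} = 0$, and equality holds, then $p$ takes only two values, $e$ and $-e$.
\end{proposition}

\begin{proof}
Let $s, t \in \T$ with $t \notin \{ s, \alpha(s) \}$. The four points $s, \alpha(s), t, \alpha(t)$ occur in one of the cyclic orders
\[
s,\ t,\ \alpha(s),\ \alpha(t) \qquad \text{or} \qquad s,\ \alpha(t),\ \alpha(s),\ t.
\]
In either case, the quadrilateral they inscribe in $p$ has side lengths
\[
|p(s) - p(t)|, \quad |p(s) - p(\alpha(t))|, \quad |p(\alpha(s)) - p(t)|, \quad |p(\alpha(s)) - p(\alpha(t))|.
\]
Let $\Lambda(s,t)$ be their sum and $S(s,t)$ the sum of their squares. By \eqref{inscribed polygon} and \eqref{polygon inequality},
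\begin{equation}\label{quadrilateral inequality}
\cL_K(p) \geq w \Lambda(s,t) - D \sqrt{\frac{\Lambda(s,t)^2 - S(s,t)}{2}} \geq \sqrt{\Big( w^2 - \frac{D^2}{2} \Big) S(s,t)}.
\end{equation}
Since $\alpha$ preserves the measure on $\T$, the square of each side has mean $2 \Var(p)$ over $\T \times \T$. Thus
\begin{equation}\label{mean of S}
\int_\T \int_\T S(s,t) \, ds \, dt = 8 \Var(p).
\end{equation}
Squaring the outer terms of \eqref{quadrilateral inequality} and integrating proves the inequality.
\smallskip

Under the hypotheses of the last statement, $\Var(p) = 1$ and $\cL_K(p) = 2w$. Then $S \leq 8$ almost everywhere by \eqref{quadrilateral inequality}, so $S = 8$ almost everywhere by \eqref{mean of S}. For almost every $(s,t)$, both inequalities in \eqref{quadrilateral inequality} are therefore equalities. This gives $(\Lambda - 2)^2 = \frac{1}{2}(\Lambda^2 - 8)$, that is, $\Lambda = 4$. The four side lengths $\lambda_i$ lie in $[0,2]$ and satisfy
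\[
\sum_i \lambda_i (2 - \lambda_i) = 2 \Lambda - S = 0,
\]
so each is $0$ or $2$. Hence $p(s) = \pm p(t)$ for almost every $(s,t)$. Each value of $p$ is taken on an arc of positive length, and the claim follows.
\end{proof}

\noindent Theorem \ref{constant width theorem} will follow from a statement about any body that contains one of constant width. When the inner body is a ball, this is Ghomi's inequality \cite{Ghomi}.

\begin{proposition}\label{inscribed body}
Suppose a convex body $K$ contains a body $C$ of constant width $a$. Then every closed billiard trajectory in $K$ has length at least $2a$, and any trajectory of length $2a$ has period two.
\end{proposition}

\begin{proof}
Let $\gamma$ be a trajectory of period $m$ with unit tangent $p$. Since $h_K \geq h_C$, Lemma \ref{tangent lemma} and Proposition \ref{width diameter proposition} give
\[
L(\gamma) = \cL_K(p) \geq \cL_C(p) \geq 2a.
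\]
If $L(\gamma) = 2a$, then $p$ takes only the values $\pm e$. Consecutive directions of a trajectory are distinct, so these values alternate, and
\[
2a = \cL_C(p) = \frac{m}{2} \big[ h_C(2e) + h_C(-2e) \big] = ma.
\]
Thus $m = 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant width theorem}]
By Proposition \ref{inscribed body} with $C = K$, we have $L(\gamma) \geq 2w$, and equality forces $\gamma$ to be a doubled chord of length $w = D(K)$. Conversely, a chord of length $D(K)$ is normal to $K$ at both ends, so it is a trajectory of length $2w$. The covering statement follows from Proposition \ref{width diameter proposition} and Lemma \ref{reduction lemma}.
\end{proof}

\noindent For a finite set $X$ in the plane, the next result is \cite[Theorem 1.2]{BezdekBezdek}.

\begin{corollary}\label{fat bodies}
Let $X$ be a nonempty compact subset of $\R^n$ of diameter $d$, let $r \geq d$ be positive, and let $K = \bigcap_{x \in X} (x + rB)$. Then $\xi(K) = 2(2r - d)$, and every shortest closed billiard trajectory in $K$ has period two.
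\end{corollary}

\begin{proof}
If $d = 0$, then $K$ is a ball, and Theorem \ref{constant width theorem} applies. Suppose $d > 0$. Every set of diameter $d$ lies in a body of constant width $d$ \cite[Chapter 7]{Eggleston}; let $C_0$ be such a body for $X$. Then $C = C_0 + (r - d)B$ has constant width $2r - d$. Each point of $C$ is within distance $r$ of each point of $X$, so $C \subseteq K$. If $x, x' \in X$ are at distance $d$, then the width of $K$ in the direction of $x' - x$ is at most $2r - d$. Hence $w(K) = 2r - d$, and the result follows from \eqref{upper bound} and Proposition \ref{inscribed body}.
\end{proof}

\noindent We can also describe all of the extremal bodies in two problems about mean width. The planar case of the second is in \cite{BezdekConnelly}.

\begin{corollary}\label{mean width corollary}
Let $K$ be a convex body in $\R^n$, $n \geq 2$. \\
\indent \textbf{(a)} $\xi(K) \leq 2\, \Xi(K)$, with equality if and only if $K$ has constant width. \\
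\indent \textbf{(b)} Among convex bodies that contain a translate of every closed curve of length $2$, those of least mean width are exactly the bodies of constant width $1$.
\end{corollary}

\begin{proof}
We have $w(K) \leq \Xi(K)$, with equality exactly when $K$ has constant width. Part (a) now follows from \eqref{upper bound} and Theorem \ref{constant width theorem}. A body as in (b) contains a unit segment in every direction. Its mean width is therefore at least $1$, with equality only if it has constant width $1$. By Theorem \ref{constant width theorem}, every body of constant width $1$ has the required covering property.
\end{proof}


\section{When only the minimum width is known}
\label{minimum width section}


We turn to Theorem \ref{minimum width theorem}. Without control of the diameter, Lemma \ref{polygon lemma} is unavailable, and we use \eqref{alternating sum} instead. The chords $p(s) - p(\alpha(s))$ detect the odd frequencies of $p$ but none of the even ones. The rotation by a quarter turn detects half of the remaining frequencies, the rotation by an eighth of a turn detects half of those left after that, and so on. The constant $\sqrt{3}$ comes from summing the resulting geometric series. The underlying decomposition is the classical one into differences of dyadic Riemann sums, cf. \cite{Jessen}.

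\begin{lemma}\label{dyadic lemma}
For a step loop $p$ and an integer $j \geq 1$, let
\[
P_j(s) = \sum_{l=0}^{2^j - 1} (-1)^l \, p \big( s + 2^{-j} l \big).
\]
Then
\[
\Var(p) = \sum_{j=1}^\infty 4^{-j} \int_\T |P_j(s)|^2 \, ds.
\]
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $P_j$ is the $k$-th Fourier coefficient of $p$ multiplied by
\[
\sum_{l=0}^{2^j - 1} \big( -e^{2 \pi i k / 2^j} \big)^l.
\]
This sum is $2^j$ if $k$ is an odd multiple of $2^{j-1}$, and it is $0$ otherwise. Each nonzero integer is an odd multiple of $2^{j-1}$ for exactly one $j \geq 1$, so the formula follows from Parseval's identity.
\end{proof}

\begin{proposition}\label{minimum width proposition}
Every convex body $K$ and step loop $p$ satisfy $\cL_K(p) \geq \sqrt{3}\, w(K) \sqrt{\Var(p)}$.
\end{proposition}

\begin{proof}
By \eqref{alternating sum}, $|P_j(s)| \leq \cL_K(p) / w(K)$ for all $j$ and $s$. Apply Lemma \ref{dyadic lemma} and the identity $\sum_{j \geq 1} 4^{-j} = \frac{1}{3}$.
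\end{proof}

\noindent Equality holds for a trajectory in the regular simplex of any even dimension. This trajectory appears in work of B\'edaride and Rao \cite{BedarideRao}. We describe it in coordinates that will also serve in Section \ref{symplectic section}.

\begin{lemma}\label{simplex lemma}
Let $k \geq 1$, $N = 2k + 1$, and $\zeta = e^{2 \pi i / N}$. In $\C^k = \R^{2k}$, let
\[
u_j = (\zeta^j, \zeta^{2j}, \dots, \zeta^{kj}), \quad j \in \mathbb{Z}/N\mathbb{Z}, \qquad \text{and} \qquad \Delta = \{ x : \langle x, u_j \rangle \leq 1 \text{ for all } j \}.
\]
Then $\Delta$ is a regular simplex with $w(\Delta)^2 = \frac{2N^2}{k(k+1)} > 8$, and it has a closed billiard trajectory of length $\sqrt{3}\, w(\Delta)$.
\end{lemma}

\begin{proof}
We have $|u_j|^2 = k$ and $\langle u_j, u_l \rangle = -\frac{1}{2}$ for $j \neq l$. The $u_j$ therefore span $\R^{2k}$, sum to zero, and are the outer facet normals of a regular simplex.

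Any nonzero vector can be written as $y = \sum_j a_j u_j$ with $\min_j a_j = 0$. Some vertex of $\Delta$ lies on all of the facets with $a_j > 0$, so $h_\Delta(y) = \sum_j a_j$. Rescale $y$ so that $\max_j a_j = 1$. Then $-y = \sum_j (1 - a_j) u_j$, and hence $h_\Delta(y) + h_\Delta(-y) = N$. By convexity, $|y|$ is largest when each $a_j$ is $0$ or $1$. If $m$ of them equal $1$, then $|y|^2 = \frac{1}{2} m (N - m)$, whose maximum is $\frac{1}{2} k (k+1)$. This gives the formula for $w(\Delta)$.
\smallskip

For $1 \leq r \leq k$, put $\mu_r = |\zeta^r - 1|^2 = 4 \sin^2 (\pi r / N)$. The identity $\sum_{r=1}^{N-1} \csc^2 (\pi r / N) = \frac{1}{3}(N^2 - 1)$ gives
\[
R^2 := \sum_{r=1}^k \frac{1}{\mu_r} = \frac{k(k+1)}{6}.
\]
Let $q_j$ be the point whose $r$-th coordinate is $\zeta^{rj} / (R^2 \mu_r)$. Then
\[
\langle q_j, u_l \rangle = \frac{1}{R^2} \sum_{r=1}^k \frac{\cos (2 \pi r (j - l) / N)}{\mu_r} \leq 1,
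\]
with equality for $l = j$. Thus $q_j \in \partial \Delta$, and $u_j$ is an outer normal there. Also, $|q_{j+1} - q_j| = 1/R$, and the directions $p_j = R(q_{j+1} - q_j)$ satisfy
\[
p_{j-1} - p_j = R(2q_j - q_{j-1} - q_{j+1}) = u_j / R.
\]
The $q_j$ therefore form a closed billiard trajectory of length $N/R = \sqrt{3}\, w(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum width theorem}]
The two assertions follow from Proposition \ref{minimum width proposition} and Lemma \ref{reduction lemma}. For sharpness, take $K = \Delta$ if $n = 2k$, and take $K = \Delta \times [0, w(\Delta)]$ if $n = 2k + 1$. In both cases $w(K) = w(\Delta)$, and Lemma \ref{simplex lemma} provides a trajectory $\gamma$ of length $\sqrt{3}\, w(K)$; in the prism, we place it in the middle cross-section. If a translate $\lambda \gamma + z$ of a dilate of $\gamma$ lies in $K$, then
\begin{equation}\label{no dilate}
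\lambda L(\gamma) = \sum_i \langle \lambda q_i + z, v_i \rangle \leq \sum_i h_K(v_i) = L(\gamma),
\end{equation}
so $\lambda \leq 1$. The covering statement is therefore sharp as well.
\end{proof}

\begin{remark}\label{jung remark}
With only two points, \eqref{alternating sum} says that $\cL_K(p)$ is at least $w(K)$ times the diameter of the image of $p$. That image has circumradius at least $\sqrt{\Var(p)}$, so Jung's theorem gives $\xi(K) \geq \sqrt{2 + 2/n}\, w(K)$. The gain in Theorem \ref{minimum width theorem} comes from adding many chords before comparing with a width.
\end{remark}

\noindent The degree argument of \cite{DibbleHoisington} turns Theorem \ref{minimum width theorem} into a bound in terms of displacement.

\begin{corollary}\label{displacement corollary}
Let $K$ be a convex body in $\R^n$, $n \geq 2$, and let $f : \partial K \to \partial K$ be continuous. Then
\[
\xi(K) \geq \sqrt{3} \min_{x \in \partial K} |f(x) - x|.
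\]
\end{corollary}

\begin{proof}
We may assume that $f$ has no fixed point. By \cite[Lemma 3.4]{DibbleHoisington}, the chordal Gauss map $x \mapsto \frac{f(x) - x}{|f(x) - x|}$ then maps $\partial K$ onto the unit sphere. Hence $w(K) \geq \min |f(x) - x|$, and Theorem \ref{minimum width theorem} applies.
\end{proof}

\begin{remark}
Our bounds also hold for closed geodesics. If $\partial K$ is smooth and $\gamma$ is a nontrivial closed geodesic in $\partial K$ with unit speed, then $-\gamma''$ is an outer normal or zero at each point. Replacing the sums in \eqref{no dilate} by integrals against $-\gamma''$ shows that no larger dilate of $\gamma$ can be translated into $K$. The covering statements then give $L(\gamma) \geq \sqrt{3}\, w(K)$ in general, and $L(\gamma) \geq 2w(K)$ when $K$ has constant width. In the other direction, Dibble and Hoisington \cite{DibbleHoisingtonGeodesics} show that the shortest closed geodesic has length at most $\pi\, \Xi(K)$.
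\end{remark}


\section{Width and symplectic capacity}
\label{symplectic section}


It remains to prove Theorem \ref{symplectic theorem}. We again halve a loop repeatedly and compare signed sums of its chords with widths. The quantity to be bounded is now the symplectic area of the loop, in place of its variance. The scales no longer contribute geometrically decreasing amounts, and the logarithm counts those that matter. This is the mechanism behind the logarithmic growth of the triangular projection, studied by Kwapie\'n and Pe{\l}czy\'nski \cite{KwapienPelczynski}.
\smallskip

Let $\omega$ be the standard symplectic form on $\R^{2n} = \C^n$, and let $\phi$ be the projection onto the first complex coordinate. The linearized cylindrical capacity of $K$ is
\[
\clin(K) = \inf_{T \in Sp(2n)} \Area \big( \phi(TK) \big).
\]
For a closed Lipschitz curve $z : [0,1] \to \R^{2n}$, let $A(z) = \frac{1}{2} \int_0^1 \omega(z, \dot{z}) \, dt$. We use the following form of Clarke's dual action principle, which is obtained from the usual quadratic form by reparametrizing.

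\begin{theorem}[Clarke \cite{Clarke}; see also \cite{ArtsteinOstrover2008}]\label{clarke theorem}
For every convex body $K$ in $\R^{2n}$,
\[
\cehz(K) = \inf_z \frac{1}{4A(z)} \Big( \int_0^1 h_K(\dot{z}) \, dt \Big)^2,
\]
where the infimum is over closed Lipschitz curves with $A(z) > 0$.
\end{theorem}

\noindent As in \cite{GluskinOstrover}, both capacities will be compared with the norm of $\omega$ on a polar body. Set
\[
Q = \{ y : h_K(y) + h_K(-y) \leq 1 \} \quad \text{and} \quad b = \max_{y, y' \in Q} \omega(y, y').
\]
The set $Q$ is a convex body symmetric about the origin, so $b > 0$.

\begin{lemma}\label{shadow lemma}
We have $\clin(K) \leq 1/b$ and $\clin(K - K) \leq 4/b$.
\end{lemma}

\begin{proof}
Choose $y, y' \in Q$ with $\omega(y,y') = b$. The pair $y, y'/b$ extends to a symplectic basis, and the transpose of a symplectic matrix is symplectic. Hence there is $T \in Sp(2n)$ with $\phi(Tx) = (\langle x, y \rangle, \langle x, y' \rangle / b)$. The set $\phi(TK)$ lies in a rectangle with sides $1$ and $1/b$, and $\phi(T(K - K))$ lies in one with sides $2$ and $2/b$.
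\end{proof}

\begin{lemma}\label{action lemma}
If $z$ is a closed Lipschitz curve with $\int_0^1 h_K(\dot{z}) \, dt = 1$, then $A(z) \leq (2 \log_2 n + 3)\, b$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vectors $\int_0^1 \theta \dot{z} \, dt$, where $\theta : [0,1] \to [0,1]$ is measurable. It is compact and convex. Since $z$ is closed, replacing $\theta$ by $1 - \theta$ changes the sign of the integral, so $Z = -Z$. For $y = \int \theta \dot{z}$, sublinearity gives
\[
h_K(y) + h_K(-y) \leq \int_0^1 \theta \, h_K(\dot{z}) \, dt + \int_0^1 (1 - \theta) \, h_K(\dot{z}) \, dt = 1.
\]
Thus $Z \subseteq Q$. Taking $\theta = \frac{1}{2}(1 + \psi)$, we obtain
\begin{equation}\label{signed sums}
\int_0^1 \psi \dot{z} \, dt \in 2Q \quad \text{whenever } |\psi| \leq 1.
\end{equation}
The same argument gives \eqref{signed sums} for every Lipschitz parametrization of $z$ with the same orientation.
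\smallskip

We next choose a parametrization. Let $E$ be the span of $Z$, which contains $\dot{z}(t)$ for almost every $t$, and let $d \leq 2n$ be its dimension. Choose a basis $e_1, \dots, e_d \in Z$ of $E$ that spans a parallelepiped of maximal volume. By Cramer's rule, its coordinate functionals satisfy $|f_i| \leq 1$ on $Z$. Since $f_i(\dot{z})$ has mean zero,
\[
\int_0^1 |f_i(\dot{z})| \, dt = 2 \max_Z f_i \leq 2.
\]
In the norm $\|x\| = \sum_i |f_i(x)|$ on $E$, the curve $z$ therefore has length at most $4n$. Parametrize it with constant speed in this norm, so that $\|\dot{z}\| \leq 4n$. Because each $e_i$ lies in $Q$, we also have
\begin{equation}\label{bilinear bound}
|\omega(x,x')| \leq b \, \|x\| \, \|x'\| \quad \text{for } x, x' \in E.
\end{equation}

Now write
\[
2A(z) = \iint_{s < t} \omega(\dot{z}(s), \dot{z}(t)) \, ds \, dt,
\]
and let $m = \lceil 2 \log_2 n \rceil + 2$. For almost every pair $s < t$, exactly one of the following holds: $s$ and $t$ lie in a common dyadic interval of length $2^{-m}$, or they lie in the left and right halves of a unique dyadic interval of length $2^{-j}$ with $0 \leq j < m$. By \eqref{bilinear bound}, pairs of the first kind contribute at most
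\[
2^m \cdot \frac{b}{2} \big( 4n \, 2^{-m} \big)^2 = 8 b n^2 2^{-m} \leq 2b.
\]
For a given $j$, pairs of the second kind contribute
\[
A_j = \sum_{|I| = 2^{-j}} \omega(a_I, a_I'),
\]
where $a_I$ and $a_I'$ are the increments of $z$ over the left and right halves of $I$. Since $z$ is closed, $A_0 = 0$. For $j \geq 1$, choose independent, uniformly distributed signs $\varepsilon_I$, and put
\[
y = \sum_{|I| = 2^{-j}} \varepsilon_I (a_I + a_I') \quad \text{and} \quad y' = \sum_{|I| = 2^{-j}} \varepsilon_I (a_I' - a_I).
\]
Both vectors lie in $2Q$ by \eqref{signed sums}, so $\omega(y,y') \leq 4b$. The expectation of $\omega(y,y')$ is $2A_j$, and hence $A_j \leq 2b$. Altogether, $2A(z) \leq 2b + 2b(m-1) = 2bm$, and $m \leq 2 \log_2 n + 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symplectic theorem}]
The integral in Theorem \ref{clarke theorem} is positive for every nonconstant closed curve, and the quotient there is unchanged when $z$ is dilated. Lemma \ref{action lemma} therefore gives
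\[
\frac{1}{b} \leq (8 \log_2 n + 12)\, \cehz(K).
\]
Both upper bounds now follow from Lemma \ref{shadow lemma} and the inequality $\cehz \leq \clin$.
\smallskip

For the lower bounds, let $\Delta$ be the simplex of Lemma \ref{simplex lemma} with $k = n \geq 2$ and $N = 2n + 1$. Let $z$ be the closed polygon with successive edge vectors $u_0, \dots, u_{N-1}$, so that $\int h_\Delta(\dot{z}) = N$. After a translation, the $r$-th complex coordinate of $z$ is the polygon with vertices $\zeta^{rj} / (\zeta^r - 1)$, whose signed area is $\frac{N}{4} \cot (\pi r / N)$. Since the cotangent is positive and decreasing on $(0, \frac{\pi}{2})$,
\[
4A(z) = N \sum_{r=1}^n \cot \frac{\pi r}{N} \geq N \int_1^{N/2} \cot \frac{\pi x}{N} \, dx = \frac{N^2}{\pi} \ln \frac{1}{\sin (\pi / N)} \geq \frac{N^2}{\pi} \ln \frac{N}{\pi}.
\]
By Theorem \ref{clarke theorem},
\begin{equation}\label{simplex capacity}
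\cehz(\Delta) \leq \frac{\pi}{\ln (N / \pi)}.
\end{equation}
On the other hand, $\Delta - \Delta$ contains the ball $w(\Delta) B$, so
\begin{equation}\label{difference capacity}
\clin(\Delta - \Delta) \geq \cehz(\Delta - \Delta) \geq \pi w(\Delta)^2 > 8 \pi.
\end{equation}
Every planar convex body $P$ satisfies $\Area(P - P) \leq 6 \Area(P)$ \cite{RogersShephard}. Applying this to $P = \phi(T \Delta)$ for each $T \in Sp(2n)$ gives
\[
\clin(\Delta) \geq \frac{1}{6} \clin(\Delta - \Delta) > \frac{4 \pi}{3}.
\]
Comparing this estimate and \eqref{difference capacity} with \eqref{simplex capacity} completes the proof.
\end{proof}

\begin{remark}
For Euclidean billiards, no logarithm appears. If $K$ is a convex body in $\R^n$, the Lagrangian product $K \times B$ satisfies $\cehz(K \times B) = \xi(K)$; see \cite{ArtsteinOstrover2014}, and \cite{Rudolf} for the nonsmooth case. Rotating both factors so that the first axis is a direction of minimum width shows that $\clin(K \times B) \leq 2 w(K)$. Theorem \ref{minimum width theorem} therefore gives
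\[
\clin(K \times B) \leq \frac{2}{\sqrt{3}} \, \cehz(K \times B).
\]
If $K$ has constant width $w$, Theorem \ref{constant width theorem} shows that $\cehz$, $c_Z$, and $\clin$ all take the value $2w$ on $K \times B$.
\end{remark}


\end{document}
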